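\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,stmaryrd,enumitem}
\usepackage{hyperref}
\setenumerate[1]{label=$(\alph*)$,leftmargin=*}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\let\leq\leqslant
\let\geq\geqslant
\newcommand{\pv}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\lb}{\mathord{\langle}}
\newcommand{\rb}{\mathord{\rangle}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\cov}{\mathrel{\triangleleft}}

\begin{document}

\title{Burnside pseudovarieties are not tame}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  For all $n\geq2$ and $m\geq1$, we prove that it is undecidable
  whether two regular languages can be separated by a language
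  recognized by a finite semigroup satisfying $x^n=x^{n+m}$. The
  pseudovariety defined by this identity therefore has undecidable
  pointlike sets, and it is not tame for any signature. In particular,
  although first-order separability is decidable, the least
  aperiodicity index of a separator cannot be computed. The same
  construction shows that disjointness of rational subsets is
  undecidable in free Burnside semigroups, including those in which
  every congruence class is a regular language.
\end{abstract}

\section{Introduction}

For positive integers $n$ and $m$, let $\pv B_{n,m}$ be the class of
all finite semigroups satisfying the identity $x^n=x^{n+m}$. These are
the \emph{Burnside pseudovarieties}. Every finite semigroup lies in one
of them, and the union of the chain
$\pv B_{1,1}\subseteq\pv B_{2,1}\subseteq\cdots$ is the pseudovariety
\pv A of aperiodic semigroups. The \emph{separation problem} for a
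pseudovariety \pv V asks, given regular languages $K$ and $L$, whether
some language recognized by a member of \pv V contains $K$ and is
disjoint from~$L$.

Separation is the first test for \emph{tameness}, the property
introduced by Almeida and Steinberg~\cite{AS} in order to decide
membership in semidirect products; see~\cite{Asurvey} for a recent
account. A tame pseudovariety has a decidable separation problem.
For~\pv A, which recognizes the first-order definable languages,
separation was shown to be decidable by Henckell~\cite{Henckell}, and
again by Place and Zeitoun~\cite{PZ}.

The word problem, which is another ingredient of tameness, ties \pv A
closely to the Burnside identities. Brzozowski~\cite{Brz} asked whether
the congruence classes of words modulo $x^n=x^{n+1}$ are regular. Work
of de~Luca and Varricchio~\cite{dLV}, McCammond~\cite{McC91},
do~Lago~\cite{Lago} and Guba~\cite{Guba} gave a positive answer modulo
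$x^n=x^{n+m}$ for all $n\geq3$ and $m\geq1$, and with it a solution of
the word problem for the corresponding free semigroups. The
survey~\cite{LS} describes these results. For $n=2$ there are only
partial results~\cite{PS}. McCammond~\cite{McC01} used the Burnside
theory to solve the word problem for $\omega$-terms over~\pv A, and
Almeida, Costa and Zeitoun~\cite{ACZ} later obtained his normal form
theorem without it.

It is natural to ask whether the Burnside pseudovarieties are
themselves tame, so that \pv A could be approached one level at a time.
In terms of languages, the basic question is whether one can decide
the existence of a separator of a prescribed aperiodicity index.
Pseudovarieties with decidable membership and undecidable separation
are known to exist. Rhodes and Steinberg~\cite{RS} derived examples
from the undecidability of the identity problem for finite
semigroups~\cite{ABR}, and Auinger and Steinberg~\cite{AuS} constructed
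one consisting of metabelian groups. Those pseudovarieties were
designed for the purpose, and we know of no earlier result deciding
the question for any $\pv B_{n,m}$ with $n\geq2$.

\subsection*{Contributions}

We answer the question negatively for every $n\geq2$. Put
$\pv B_{n,\omega}=\bigcup_{m\geq1}\pv B_{n,m}$.

\begin{Thm}\label{t:main}
  Let $n\geq2$ and let \pv V be a pseudovariety such that
  $\pv B_{n,1}\subseteq\pv V\subseteq\pv B_{n,\omega}$. Then the
  separation problem for \pv V is undecidable, even if the alphabet
  and one of the two languages are fixed.
\end{Thm}

The bound on $n$ is sharp, since finitely generated free bands are
finite and computable~\cite{GR}, so that separation is decidable for
$\pv B_{1,1}$. The theorem covers the identity $x^2=x^3$, whose word
problem we do not settle. In fact the proof uses none of the structure
theory of Burnside semigroups.

We encode computations by their histories, as is usual. What has to be
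found is a way of comparing two consecutive configurations. A Burnside
identity applies to a factor only if that factor is an exact $n$th
power. We arrange that certain factors of a history can be $n$th powers
only if neighbouring configurations fit together, and we let the second
language demand that all these factors have been pumped. These powers
borrow their two ends from adjacent parts of the word. The same
phenomenon appears, for $n=2$, in the equivalences computed
in~\cite{PS}. If the computation rejects, then every purported
accepting history contains a factor which should be a power and is not.
We show that a finite semigroup satisfying $x^n=x^{n+1}$ can detect
such a factor.

Section~\ref{s:prelim} collects the preliminaries.
Section~\ref{s:encoding} encodes computations by sequences of local
duplications, and Section~\ref{s:rigidity} shows that such a
duplication is determined by two conditions on prefixes and suffixes.
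The two languages are defined in Section~\ref{s:languages}, and the
separator is built in Section~\ref{s:separator}.
Section~\ref{s:consequences} concludes the proof of
Theorem~\ref{t:main} and derives its consequences.

\section{Preliminaries}\label{s:prelim}

\subsection{Words}

An \emph{$n$th power} is a word $t^n$ with $t$ nonempty. An
\emph{overlap} is a word of length $2p+1$ with period $p\geq1$. A
\emph{border} of a word is a proper prefix which is also a suffix.

We write $u\cov(v_1,v_2)$ if $u$ is the product of a prefix of $v_2$
and a suffix of~$v_1$, in this order. Suppose that $u=u'u''$ is such a
factorization and that $a$ is a letter. Then
\begin{equation}\label{eq:cover}
  v_1a\,(ua)^{n-1}\,v_2\quad\text{has the factor}\quad
  u''a\,(ua)^{n-1}\,u'=(u''au')^n .
\end{equation}
Adding $m$ to the exponent of this power adds $m$ copies of~$ua$.

\subsection{Burnside congruences}

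Let $\sim_{n,m}$ be the congruence on $A^+$ generated by all pairs
$(t^n,t^{n+m})$. The quotient is the \emph{free Burnside semigroup}
$\mathbb B_A(n,m)$. A language is \emph{$n$-saturated} if it is a union
of $\sim_{n,1}$-classes. A $2$-saturated language is $n$-saturated for
all $n\geq2$. A regular language is $n$-saturated if and only if its
syntactic semigroup belongs to~$\pv B_{n,1}$.

\begin{Lemma}\label{l:ideal}
  Let $n\geq2$ and let $F\subseteq A^+$ be $n$-saturated. Suppose that
  no word of $F$ has a border of length at least~$2$, and that no word
  of $F$ begins or ends with an $n$th power. Then $A^*FA^*$ is
  $n$-saturated.
\end{Lemma}

\begin{proof}
  Consider an occurrence of $f\in F$ in one of the words
  $\alpha t^n\beta$ and $\alpha t^{n+1}\beta$. If it lies within the
  common prefix $\alpha t^n$ or the common suffix $t^n\beta$, then $f$
  also occurs in the other word. Assume that this is not the case. As
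  $F$ is $n$-saturated, it suffices to show that the occurrence
  contains the whole displayed power of~$t$. This is clear in
  $\alpha t^n\beta$.

  In $\alpha t^{n+1}\beta$, the occurrence contains the middle $n-1$
  copies of $t$ and one more letter on each side. If it lay within
  $t^{n+1}$, then $f$ would have period $|t|\leq|f|-2$, hence a border
  of length at least~$2$. If exactly one of its ends lay within
  $t^{n+1}$, then $f$ would begin or end with an $n$th power. So it
  contains~$t^{n+1}$.
\end{proof}

\subsection{Queue automata}

A deterministic \emph{queue automaton} has finitely many states, two of
which are halting states, one accepting and one rejecting. In one step
it deletes the first letter of its queue, appends a word and changes
state. The word and the new state depend only on the old state and on
the deleted letter. We perform a step as one deletion followed by
insertions of single letters, and we call \emph{contents} all the
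words that appear in the queue in this way.

\begin{Lemma}\label{l:machine}
  There are a queue automaton $\mathcal M$ and a computable sequence
  $(w_e)_{e\geq0}$ of initial contents with the following properties.
  \begin{enumerate}
  \item No recursive set contains all $e$ such that $w_e$ is accepted
    and no $e$ such that $w_e$ is rejected.
  \item In the computation on $w_e$, every content is square-free, has
    length at least~$5$, and has pairwise distinct letters in any four
    consecutive positions.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  Queue automata simulate Turing machines~\cite{Manna}, and there are
  recursively inseparable recursively enumerable sets~\cite{Rogers}.
  Hence some queue automaton, whose queue never becomes empty and
  whose initial state is not halting, satisfies~$(a)$. Add a blank
  letter, whose deletion does not change the state, and pad with blanks
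  so that every step appends exactly $q$ letters, where $q>1$ is a
  power of~$13$.

  Leech~\cite{Leech} found a square-free infinite word
  $\theta_0\theta_1\cdots$ which is fixed by a $13$-uniform morphism.
  It is therefore fixed by a $q$-uniform morphism~$\varphi$. Pad the
  input with blanks so that it occupies the positions
  $i,\ldots,qi-1$ for some $i\geq1$, and attach to the letter in
  position $j$ the pair $(\theta_j,\,j\bmod4)$. When the letter in
  position $j$ is deleted, the new letters occupy the positions
  $qj,\ldots,qj+q-1$. Their pairs can be read from $\varphi(\theta_j)$
  and $j\bmod4$, so the automaton can supply them. This
  ensures~$(b)$.
\end{proof}

We fix $\mathcal M$ and denote its queue alphabet by~$\Gamma$.

\section{Computations as sequences of duplications}\label{s:encoding}

\subsection{Rows and their variants}

Let $\Gamma'$ be a disjoint copy of $\Gamma$, and put
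\[
  \Delta=\Gamma\cup\Gamma'\cup\{\#\},\qquad
  A=\Delta\cup\{\lb,\rb,a\}.
\]
The letters $\lb$ and $\rb$ are the \emph{brackets}. A \emph{block} is
a word of $\lb\Delta^*\rb$.

Let $p_0$ be the product of all letters of $\Gamma$ in some fixed
order. For $x\in\Gamma$, let $p_x$ be obtained from $p_0$ by doubling
the letter~$x$. Let $q_0$ and $q_x$ be the copies of these words
over~$\Gamma'$. For $i,j\in\Gamma\cup\{0\}$, the word
$[i,j]=p_i\#q_j$ is a \emph{cell}. Its \emph{left half} $p_i$ has
\emph{index} $i$, and its \emph{right half} $q_j$ has index~$j$. We
write $[x]$ for $[x,x]$.

A \emph{row} is a word of one of the forms
\[
  \lb C_1\#\cdots\#C_r\rb,\qquad
  \lb C_1\#\cdots\#C_r\#,\qquad
  \#C_1\#\cdots\#C_r\rb,
\]
where $r\geq3$ and the $C_i$ are cells. Rows of the second form are
\emph{heads}, and rows of the third form are \emph{tails}. A half is
\emph{inner} if it stands between two letters~$\#$. A \emph{twin} is a
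cell of the form $[x]$ which is next to a bracket and is equal to the
neighbouring cell.

\begin{Def}
  A row is \emph{clean} if it has at most one twin and if, when the
  halves of the twin are ignored, the indices of the inner left halves
  form a square-free word, and so do those of the inner right halves.

  A \emph{variant} of a clean row $R$ is obtained in two stages. First
  replace the twin, if there is one, by one or more copies of it
  separated by~$\#$. Then replace each doubled letter $yy$, in each
  half independently, by some $y^k$ with $k\geq2$. The set of variants
  is denoted by $\Var(R)$. For a clean head or tail $R$, let $\Ext(R)$
  be the set of blocks which respectively begin or end with a variant
  of~$R$.
\end{Def}

We keep the terms cell, half and index for the corresponding parts of a
variant.

\begin{Lemma}\label{l:variants}
  If $R$ is a clean row, then $\Var(R)$ is a regular language and is
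  the $\sim_{2,1}$-class of~$R$. If $R$ is a clean head or tail, then
  $\Ext(R)$ is regular and $2$-saturated.
\end{Lemma}

\begin{proof}
  Regularity is clear, and so is the fact that all variants are
  equivalent to~$R$. Let $t^2$ be a factor of a variant. It contains no
  bracket. If it contains no $\#$, then $t$ is a power of the doubled
  letter of some half, and both $t^2\to t^3$ and $t^3\to t^2$ produce
  variants.

  Suppose that $t$ contains $\#$. Halves are written alternately over
  $\Gamma$ and $\Gamma'$, so $t$ contains an even number $2h$ of
  letters~$\#$. Then $t^2$ contains $4h-1$ consecutive inner halves,
  which form a sequence of period~$2h$. The $2h$ halves in odd places
  are all left halves or all right halves, and their indices form a
  square. So $R$ has a twin $[x]$, which by symmetry we take to be its
  first cell. The index word in question is then $x^iw$, with $xw$
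  square-free, and every square in such a word lies within~$x^i$.
  Hence all $4h-1$ halves belong to the initial stretch of cells
  $[x]$, that is, to the copies of the twin and its neighbour.

  Replacing $t^2$ by $t^3$ thus adds $h$ cells to this stretch. If
  $t^3$ occurs, then the stretch has at least $3h$ cells, and replacing
  $t^3$ by $t^2$ leaves at least two. In both cases we obtain a
  variant. This proves the first assertion.

  Now let $R$ be a head. No variant of $R$ ends with an overlap.
  Indeed, the period of such an overlap would contain $\#$, and the
  last half of the variant would belong to the initial stretch,
  whereas $R$ has at least three cells. Suppose that one of the blocks
  $\alpha t^2\beta$ and $\alpha t^3\beta$ begins with a variant
  $\tilde R$. Either $\tilde R$ is a prefix of $\alpha t^2$ or, as it
  does not end with an overlap, it contains the whole displayed power
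  of~$t$. In both cases the other block also begins with a variant.
  Tails are treated dually.
\end{proof}

\begin{Def}
  The \emph{type} of a block $B$ is the set of all clean heads and
  tails $R$ with at most four cells such that $B\in\Ext(R)$.
\end{Def}

There are finitely many types. By Lemma~\ref{l:variants}, the blocks of
a given type form a computable, regular, $2$-saturated language.

\subsection{Moves}\label{s:moves}

The content $x_1\cdots x_r$ is encoded by the block
$\lb[x_1]\#\cdots\#[x_r]\rb$. The insertion of $y$ after a last letter
$x$ is carried out by five \emph{moves} at the right end of the block:
\begin{equation}\label{eq:push}
\begin{split}
  [x]&\to[x]\#[x]\to[x]\#[0,x]\to[x]\#[y,x]\\
     &\to[x]\#[y,0]\to[x]\#[y].
\end{split}
\end{equation}
The deletion of a first letter $x$ followed by $y$ is carried out by
five moves at the left end:
\begin{equation}\label{eq:pop}
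\begin{split}
  [x]\#[y]&\to[0,x]\#[y]\to[y,x]\#[y]\to[y,0]\#[y]\\
          &\to[y]\#[y]\to[y].
\end{split}
\end{equation}
The computation of $\mathcal M$ on $w_e$ thereby becomes a sequence of
blocks $c_0,c_1,\ldots$, which is finite if $\mathcal M$ halts.

All these blocks are clean rows. This follows from
Lemma~\ref{l:machine}$(b)$ by inspection of \eqref{eq:push} and
\eqref{eq:pop}, since the index $0$ occurs at most once, and the first
left half and the last right half are not inner.

For every move $c\to c'$, there are words $\lambda,u,\rho$ such that
$\{c,c'\}=\{\lambda u\rho,\lambda uu\rho\}$. Consequently
\begin{equation}\label{eq:mutual}
  c\cov(c',c')\qquad\text{and}\qquad c'\cov(c,c).
\end{equation}

We attach two clean rows to each move. Consider a move $c\to c'$
in~\eqref{eq:push}, and let $z,w,x$ be the last three letters of the
content before the insertion of~$y$. Write
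\begin{equation}\label{eq:split}
  c=PX,\qquad c'=PX',
\end{equation}
where $P$ is the head which ends with this cell $[z]$ and the
following~$\#$. We call $P$ the \emph{anchor} of the move, and the tail
$\#[z]\#X'$ its \emph{window}. The anchor has no twin, and the window
has four cells. Since $z,w,x,y$ are distinct, neither $X$ nor $X'$ has
a cell $[z]$, and each has $[w]$ as its first cell and nowhere else.

For a move in~\eqref{eq:pop} the definitions are dual, with $x,y,w,z$
the first four letters of the content before the deletion. The anchor
is then a tail, and the window is a head with three or four cells.

\subsection{The controller}

When a block encodes a content, its type determines the first four and
the last three letters of that content. So the next move and its window
can be computed from the type of the current block and a bounded amount
of memory. This memory consists of the state of $\mathcal M$, the
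letters involved in the current step, and the stage reached in
\eqref{eq:push} or~\eqref{eq:pop}.

The \emph{controller} is the deterministic finite automaton, over the
alphabet of types, which stores these data together with the last type
it has read. After the first type, it reads a type only if that type
contains the window of the next move and differs from the stored one.
It has no transition when $\mathcal M$ has halted, or when the stored
type does not supply the required letters unambiguously. It accepts
when $\mathcal M$ has reached its accepting state. The controller does
not depend on~$e$.

\section{A rigidity result}\label{s:rigidity}

The following proposition is a converse of~\eqref{eq:mutual}. It shows
that a block which has the right window, and which satisfies both
relations with a known block, is the right successor of that block.

\begin{Prop}\label{p:rigid}
  Let $c\to c'$ be a move with anchor $P$ and window~$W$.
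  \begin{enumerate}
  \item We have $c'\in\Ext(W)$ and $c\notin\Ext(W)$.
  \item Let $D,D_1,D_2\in\Ext(W)$ be such that either all or none of
    them belong to $\Ext(P)$. Let $Y,Y_1,Y_2\in\Var(c)$. If
    \[
      Y\cov(D_1,D_2)\qquad\text{and}\qquad D\cov(Y_1,Y_2),
    \]
    then $D\in\Var(c')$.
  \end{enumerate}
\end{Prop}

\begin{proof}
  By duality we may assume that the move belongs to~\eqref{eq:push},
  and we use the notation of~\eqref{eq:split}. Every variant of $c$ has
  the form $\tilde P\tilde X$, where $\tilde P\in\Var(P)$ and
  $\tilde X$ is the part coming from~$X$. Every block of $\Ext(W)$ has
  the form $Q\tilde X'$, where $Q$ ends with a cell $[z]$ between two
  letters $\#$, and $\tilde X'$ is the part coming from~$X'$. We have
  $\tilde X\neq\tilde X'$. Indeed, for the first move
  of~\eqref{eq:push} they have different numbers of cells, and for the
  other moves their last cells have different indices.

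  We claim that a common suffix of $\tilde P\tilde X$ and $Q\tilde X'$
  has length at most $\min\{|\tilde X|,|\tilde X'|\}$. Otherwise, one
  of $\#\tilde X$ and $\#\tilde X'$ is a suffix of the other. In each
  of them the cell $[w]$ occurs at the beginning and nowhere else, so
  they are equal, a contradiction. The claim gives $c\notin\Ext(W)$,
  and hence~$(a)$.

  For $(b)$, apply the claim to $Y=\tilde P\tilde X$ and $D_1$. In the
  factorization expressing $Y\cov(D_1,D_2)$, the second factor is a
  suffix of~$\tilde X$. So $\tilde P$ is a prefix of~$D_2$. By
  hypothesis, $D$ then also has a prefix $\hat P\in\Var(P)$.

  Next apply the claim to $Y_1$ and $D=Q\tilde X'$. It shows in the
  same way that $Q$ is a prefix of~$Y_2$. As $Q$ ends with a cell $[z]$
  and $X$ has no such cell, $Q$ contains at most as many letters $\#$
  as~$P$. As $\hat P$ ends with a cell $[z]$ and $X'$ has no such cell,
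  $\hat P$ is a prefix of~$Q$. Finally, $\hat P$ and $P$ contain
  equally many letters $\#$, because $P$ has no twin. Hence
  $Q=\hat P$, and $D=\hat P\tilde X'$ is a variant of~$c'$.
\end{proof}

By part $(a)$, the controller can read the sequence of types of
$c_0,c_1,\ldots$. If $\mathcal M$ accepts $w_e$, then the controller
accepts this sequence.

\section{The two languages}\label{s:languages}

From now on, $n\geq2$ is fixed. A \emph{separator} is a word of $a^+$.
It is \emph{short} if it is the letter $a$, and \emph{long} otherwise.
A \emph{chain} is a product of blocks with a separator between any two
consecutive ones. We need three kinds of factors of chains.
\begin{itemize}
\item A \emph{group} of type $\tau$ consists of blocks of type $\tau$
  joined by short separators. Its \emph{size} is the number of its
  blocks.
\item A \emph{segment} of type $(\tau,\tau')$, where $\tau\neq\tau'$,
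  is a word $G_1aG_2a\cdots aG_{2n}$. Here $G_i$ is a group of size at
  least $n-1$, of type $\tau$ for odd $i$ and of type $\tau'$ for
  even~$i$, and $G_1$ and $G_{2n}$ have size exactly $n-1$. The segment
  is \emph{tight} if all its groups have size $n-1$.
\item A \emph{link} of type $\tau$ consists of $n-1$ long separators,
  with a block of type $\tau$ between any two consecutive ones.
\end{itemize}

\begin{Def}
  Let $K_e$ be the set of all chains
  \begin{equation}\label{eq:history}
    B\,s\,\Sigma_1\Lambda_1\Sigma_2\cdots\Lambda_{k-1}\Sigma_k\,s'B'
    \qquad(k\geq1)
  \end{equation}
  for which there is a sequence of types $\tau_0,\ldots,\tau_k$,
  accepted by the controller, such that:
  \begin{enumerate}
  \item $\Sigma_i$ is a tight segment of type $(\tau_{i-1},\tau_i)$,
    and $\Lambda_i$ is a link of type~$\tau_i$;
  \item $s$ and $s'$ are long separators, $B$ is a block, and $B'$ is a
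    block of type~$\tau_k$;
  \item the first block of $\Sigma_1$ is the encoding $c_0$ of~$w_e$.
  \end{enumerate}
\end{Def}

The language $K_e$ is regular, and an automaton for it can be computed
from~$e$.

\begin{Def}
  A \emph{zone} is a word of one of the following four forms, where $s$
  and $s'$ are long separators and $\tau\neq\tau'$ are types.
  \begin{enumerate}[label=(Z\arabic*)]
  \item $\rb\,s\,\Sigma\,s'C$, where $\Sigma$ is a segment of type
    $(\tau,\tau')$ and $C$ is a block of type~$\tau'$.
  \item $\rb\,s\,G\,a\,H\,a\,C$, where $G$ and $H$ are groups of size
    $n-1$ and of respective types $\tau$ and $\tau'$, and $C$ is a
    block of type~$\tau$.
  \item $C\,a\,H\,a\,G\,s\,\lb$, with $G$, $H$ and $C$ as in (Z2).
  \item $C\,a\,G\,\Lambda\,B\,a\,\lb$, where $C$ is a block of type
    $\tau'$, and where $G$ is a group of size $n-1$, $\Lambda$ is a
    link and $B$ is a block, all three of type~$\tau$.
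  \end{enumerate}
  Let $L$ be the set of all words of $A^+$ which have no zone as a
  factor.
\end{Def}

The language $L$ is regular and does not depend on~$e$.

\begin{Prop}\label{p:accept}
  If $\mathcal M$ accepts $w_e$, then for every $m\geq1$ there are
  $u\in K_e$ and $v\in L$ such that $u\sim_{n,m}v$.
\end{Prop}

\begin{proof}
  Let $c_0,\ldots,c_k$ be the blocks of the computation, and let
  $\tau_i$ be the type of~$c_i$. Let $u$ be the chain
  \eqref{eq:history} in which $B=c_0$, every long separator is $aa$,
  and $c_i$ is used wherever a block of type $\tau_i$ is required. We
  increase by $m$ the exponents of three families of $n$th powers.

  First, each segment, together with the letter that follows it, is
  \[
    \Sigma_ia=\bigl((c_{i-1}a)^{n-1}(c_ia)^{n-1}\bigr)^n .
  \]
  After pumping, it has $2(n+m)$ groups. Second, by \eqref{eq:mutual}
  and~\eqref{eq:cover}, each of these groups except the first and the
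  last is the middle part of an $n$th power. Pumping these powers in
  turn gives the groups size $n-1+m$. Third, the link $\Lambda_i$,
  together with one block and one more letter on each side, is
  $(ac_ia)^n$. After pumping, it has $n-1+m$ long separators.

  Let $v$ be the resulting word. The first operation rules out zones of
  the form (Z1), the second those of the forms (Z2) and (Z3), and the
  third those of the form~(Z4). So $v\in L$.
\end{proof}

\section{The separating language}\label{s:separator}

In this section we assume that $\mathcal M$ rejects $w_e$, and we let
$c_0,\ldots,c_\ell$ be the blocks of its computation. For blocks $B$
and $B'$, write $B\approx B'$ if they have the same type and belong to
the same sets among the $\Var(c_i)$ and the $\Ext(P)$, where $P$ ranges
over the anchors of the $\ell$ moves. This equivalence has finitely
many classes. By Lemma~\ref{l:variants}, they are regular and
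$2$-saturated.

\begin{Def}
  A zone is \emph{sound} if it satisfies the relevant condition below,
  and \emph{faulty} otherwise.
  \begin{itemize}
  \item In (Z1), any two groups of $\Sigma$ of the same type have
    equivalent first blocks and equivalent last blocks.
  \item In (Z2) and (Z3), there are blocks $D\cov(D_1,D_2)$ such that
    $D$ is equivalent to every block of $H$, while $D_1$ and $D_2$ are
    equivalent to the blocks immediately before and after $H$,
    respectively.
  \item In (Z4), the last block of $G$ is equivalent to~$B$.
  \end{itemize}
  Let $F$ be the set of faulty zones, and put $S=A^*FA^*$.
\end{Def}

Soundness depends only on the $\approx$-classes of a bounded number of
blocks, so $S$ is regular. Clearly $S\cap L=\emptyset$. We shall prove
that $S$ is $n$-saturated and contains~$K_e$.

\subsection{Powers in faulty zones}

The \emph{items} of a chain are its blocks and its separators. Each
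item is delimited by two consecutive brackets, which belong to it if it
is a block. We say that a factor \emph{contains} the item if it
contains both these brackets.

Let $t^n$ be a factor of a zone, and suppose that $t$ contains a
bracket. Opening and closing brackets alternate, so $t$ contains the
same number $j\geq1$ of each. Then $t^n$ contains exactly $2nj-1$
items, and they form a sequence of period~$2j$. They are either $nj$
blocks with the $nj-1$ separators between them, or $nj-1$ blocks with
the $nj$ separators around them. Each of these items \emph{recurs}, in
the sense that it is equal to the item $2j$ places earlier or later in
the sequence. The only exception is the middle item when $n=2$.

\begin{Lemma}\label{l:small}
  A zone of the form (Z2), (Z3) or (Z4) which has a factor $t^n$, with
  a bracket in $t$, is sound.
\end{Lemma}

\begin{proof}
  Consider the form (Z2). The long separator $s$ is the first item of
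  the zone and cannot recur, so $t^n$ does not contain it. The zone has
  $2n-1$ opening brackets, whence $j=1$ and all the blocks contained in
  $t^n$ are equal. No $n$ consecutive blocks of the zone have the same
  type. So $t^n$ contains $n-1$ equal blocks and the $n$ short
  separators around them. These blocks must be those of~$H$. If $D$ is
  their common value, then
  \[
    t^n=D''a(Da)^{n-1}D',
  \]
  where $D''$ is a suffix of the block before $H$ and $D'$ is a prefix
  of the block after~$H$. As this word has period $|Da|$ and length
  $n|Da|$, we get $D=D'D''$. So the zone is sound. The form (Z3) is
  dual.

  Consider the form (Z4). The first item $C$ cannot recur, because of
  its type, so $t^n$ does not contain it. There remain $2n-1$ opening
  brackets, and again $j=1$. The separators of the zone are, in order,
  $n-1$ short ones, $n-1$ long ones and a short one. No $n$ consecutive
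  separators are equal, so $t^n$ contains $n$ equal blocks, other than
  $C$, joined by equal separators. These must be the last block of $G$,
  the blocks of $\Lambda$, and~$B$. So the zone is sound.
\end{proof}

\begin{Lemma}\label{l:large}
  Let $\rb s\Sigma s'C$ be a faulty zone of the form (Z1) which has a
  factor $t^n$, with a bracket in~$t$. Then all the items contained in
  $t^n$ are items of~$\Sigma$. Moreover, all the blocks contained in
  $t^n$ belong to a single group of $\Sigma$, which is neither the
  first nor the last.
\end{Lemma}

\begin{proof}
  If $t^n$ contained $s$, then this item would recur as~$s'$. The zone
  would have $2j+2$ items, with $j\geq2$, and $t^n$ would contain at
  least $4j-1$ of them, which is absurd. If $t^n$ contained $s'$ but
  not $s$, then $s'$ would not recur. So $n=2$, $j=1$, and the items of
  $t^2$ would be $B,s',C$, where $B=C$ is the last block of~$\Sigma$.
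  Then $t^2$ would be a factor of $aBs'C$, which is shorter than
  $2|t|=2|B|+2|s'|$. This proves the first assertion.

  Let $X_1,\ldots,X_r$ be the blocks contained in $t^n$, so that $r$ is
  $nj$ or $nj-1$. Suppose first that they all have the same type. Then
  they belong to one group. If that group were the first or the last,
  then $r\leq n-1$ would force $r=nj-1$ and $j=1$. The power would
  contain the separators on both sides of the group, one of which is
  $s$ or~$s'$. So in this case the lemma holds.

  Suppose now that both types occur. Let $2h\geq2$ be the number of
  changes of type in the cyclic sequence $X_1,\ldots,X_j$. Its $n$-fold
  repetition has $2hn$ changes. The linear sequence $X_1,\ldots,X_r$
  omits at most two adjacent pairs of this repetition, so it has at
  least $2hn-2$ changes. Since $\Sigma$ has $2n-1$ changes, we get
  $h=1$.

  Assume that $X_1,\ldots,X_r$ has only $2n-2$ changes. Then $r=nj-1$,
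  and $X_j$ differs in type from both its neighbours. So $\Sigma$ has a
  group of size~$1$, and $n=2$. The sequence meets three of the four
  groups, and therefore it contains the single block of $G_1$ or
  of~$G_4$. Since $r=nj-1$, the power contains the separators on both
  sides of that block, which contradicts the first assertion.

  Hence $X_1,\ldots,X_r$ meets all $2n$ groups. By periodicity, the
  sizes of $G_2,\ldots,G_{2n-1}$ take alternately two values whose sum
  is~$j$, and $j\geq2(n-1)$. The number of blocks of $\Sigma$ is
  therefore
  \[
    (n-1)j+2(n-1)\leq nj .
  \]
  But $t^n$ contains $nj$ opening and $nj$ closing brackets
  of~$\Sigma$. So equality holds, $\Sigma$ is tight, and $t^n$ contains
  all its blocks. Thus any two groups of the same type are equal words,
  and the zone is sound, contrary to the hypothesis.
\end{proof}

\begin{Prop}\label{p:saturated}
  The language $S$ is $n$-saturated.
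\end{Prop}

\begin{proof}
  We check the hypotheses of Lemma~\ref{l:ideal}.

  A border of length at least $2$ of a zone (Z1) or (Z2) must begin
  with $\rb aa$, since these zones do not end with $\rb a$. In (Z2)
  this factor occurs only once. In (Z1) the border would be $\rb s'C$,
  so $C$ would be the first block of $\Sigma$, which has a different
  type. The form (Z3) is dual to (Z2). A border of length at least $2$
  of a zone (Z4) would begin with the whole block $C$, which occurs
  only once.

  Every zone begins and ends with a bracket. By Lemmas \ref{l:small}
  and~\ref{l:large}, no faulty zone begins or ends with an $n$th power.

  It remains to show that $F$ is $n$-saturated. Consider a replacement
  $t^n\to t^{n+1}$ or $t^{n+1}\to t^n$ in a faulty zone. If $t$
  contains no bracket, then the replacement takes place inside a block
  or a long separator. The block keeps its $\approx$-class, and the
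  separator stays long. So the result is a faulty zone.

  If $t$ contains a bracket, then the zone has the form (Z1), and
  Lemma~\ref{l:large} applies. The replacement inserts or deletes $j$
  blocks, with short separators, in a group $G_i$ with $1<i<2n$. The
  resulting group has the same type and at least $nj-1\geq n-1$
  blocks. It has the same first and last blocks as $G_i$, since a
  replacement between $\alpha t^n\beta$ and $\alpha t^{n+1}\beta$
  preserves the prefix $\alpha t^n$ and the suffix $t^n\beta$. So the
  result is again a faulty zone.
\end{proof}

\subsection{Histories without faults}

\begin{Prop}\label{p:reject}
  We have $K_e\subseteq S$.
\end{Prop}

\begin{proof}
  Suppose that a word \eqref{eq:history} of $K_e$, with type sequence
  $\tau_0,\ldots,\tau_k$, has no faulty zone as a factor. We prove by
  induction on $i\leq k$ that $c_i$ exists and has type $\tau_i$, and
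  that, if $i<k$, the first block of $\Sigma_{i+1}$ belongs to
  $\Var(c_i)$. This holds for $i=0$.

  Assume that it holds up to some $i<k$. After reading
  $\tau_0,\ldots,\tau_i$, the controller stores the data of the true
  computation at~$c_i$. Since it can read $\tau_{i+1}$, there is a move
  $c_i\to c_{i+1}$, and $\tau_{i+1}$ contains its window~$W$. Write
  $\Sigma_{i+1}=G_1a\cdots aG_{2n}$.

  The zone (Z1) around this segment is sound. So the first blocks of
  all odd groups belong to $\Var(c_i)$. The zone (Z3) with
  $H=G_{2n-1}$ is also sound. Hence all blocks of $G_{2n-1}$ belong to
  $\Var(c_i)$, and there are blocks
  \[
    Y\cov(D_1,D_2)
  \]
  such that $Y\in\Var(c_i)$, while $D_1$ is equivalent to the last
  block of $G_{2n-2}$ and $D_2$ to the first block of~$G_{2n}$. By
  (Z1) again, the last blocks of all odd groups belong to $\Var(c_i)$.

  The soundness of the zone (Z2) with $H=G_2$ now provides blocks
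  \[
    D\cov(Y_1,Y_2)
  \]
  such that $Y_1,Y_2\in\Var(c_i)$ and $D$ is equivalent to every block
  of~$G_2$. By (Z1), $D$ is equivalent to the first and last blocks of
  all even groups. In particular $D\approx D_1\approx D_2$, and these
  three blocks belong to $\Ext(W)$. Proposition~\ref{p:rigid} gives
  $D\in\Var(c_{i+1})$.

  It follows that the last block of $\Sigma_{i+1}$ belongs to
  $\Var(c_{i+1})$. By Lemma~\ref{l:variants}, $\tau_{i+1}$ is the type
  of~$c_{i+1}$. If $i+1<k$, then the zone (Z4) around $\Lambda_{i+1}$
  is sound, so the first block of $\Sigma_{i+2}$ also belongs to
  $\Var(c_{i+1})$. This completes the induction.

  The controller accepts $\tau_0,\ldots,\tau_k$, which are the types of
  $c_0,\ldots,c_k$. So $\mathcal M$ accepts $w_e$, contrary to the
  assumption of this section.
\end{proof}

\section{Undecidability and its consequences}\label{s:consequences}

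\begin{proof}[\bf Proof of Theorem~\ref{t:main}]
  If $\mathcal M$ rejects $w_e$ then, by Propositions \ref{p:saturated}
  and~\ref{p:reject}, the language $S$ separates $K_e$ from $L$ and is
  recognized by a semigroup of $\pv B_{n,1}\subseteq\pv V$.

  Suppose that $\mathcal M$ accepts $w_e$. Every semigroup of \pv V
  belongs to some $\pv B_{n,m}$. By Proposition~\ref{p:accept}, every
  homomorphism from $A^+$ into it identifies a word of $K_e$ with a
  word of~$L$. So no language recognized in \pv V separates $K_e$
  from~$L$.

  An algorithm for the separation problem, applied to the pairs
  $(K_e,L)$, would therefore contradict Lemma~\ref{l:machine}$(a)$.
\end{proof}

We recall three known implications. Separation is decidable for a
pseudovariety if and only if its two-element pointlike sets are
computable~\cite{Aalg}. A hyperdecidable pseudovariety has computable
pointlike sets~\cite{Ahyp}. A pseudovariety which is tame with respect
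to some implicit signature is hyperdecidable~\cite{AS}.

\begin{Cor}
  Let $n\geq2$ and $\pv B_{n,1}\subseteq\pv V\subseteq\pv
  B_{n,\omega}$. Then the two-element pointlike sets for \pv V are not
  computable. Hence \pv V is not hyperdecidable, and it is not tame
  with respect to any implicit signature. This applies in particular to
  every $\pv B_{n,m}$ with $n\geq2$.\qed
\end{Cor}

Thus \pv A is the union of a chain of pseudovarieties, each defined by
a single identity, all of which except the first have an undecidable
separation problem. The \emph{index} of a first-order definable
language is the least $n$ such that its syntactic semigroup satisfies
$x^n=x^{n+1}$.

\begin{Cor}
  No algorithm computes, for each pair of first-order separable regular
  languages, the least index of a separator.
\end{Cor}

\begin{proof}
  First-order separability is decidable~\cite{Henckell,PZ}. Together
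  with such an algorithm, this would decide separation
  for~$\pv B_{2,1}$.
\end{proof}

We end with the free Burnside semigroups. For $n\geq3$, their
congruence classes are regular and computable~\cite{Guba}, so
membership in rational subsets is decidable. The situation changes as
soon as two rational subsets are compared.

\begin{Cor}
  Let $n\geq2$ and $m\geq1$, and let $A$ be the alphabet of
  Section~\ref{s:encoding}.
  \begin{enumerate}
  \item It is undecidable whether a given rational subset of
    $\mathbb B_A(n,m)$ meets a certain fixed rational subset.
  \item There are two disjoint rational subsets of $\mathbb B_A(n,m)$
    whose images meet in every finite quotient.
  \end{enumerate}
\end{Cor}

\begin{proof}
  The images of $K_e$ and $L$ meet if $\mathcal M$ accepts $w_e$, by
  Proposition~\ref{p:accept}. They are disjoint if $\mathcal M$ rejects
  $w_e$, because the language $S$ is a union of $\sim_{n,m}$-classes.
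  This proves~$(a)$.

  The set of $e$ for which the two images meet is recursively
  enumerable. So is the set of $e$ for which they become disjoint in
  some finite quotient. These two sets are disjoint. If $(b)$ failed,
  they would be complementary, hence recursive, contradicting
  Lemma~\ref{l:machine}$(a)$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ABR} D.~Albert, R.~Baldinger, and J.~Rhodes,
  \emph{Undecidability of the identity problem for finite semigroups},
  J. Symbolic Logic \textbf{57} (1992), 179--192.

\bibitem{Ahyp} J.~Almeida, \emph{Hyperdecidable pseudovarieties and the
  calculation of semidirect products}, Int. J. Algebra Comput.
  \textbf{9} (1999), 241--261.

\bibitem{Aalg} J.~Almeida, \emph{Some algorithmic problems for
  pseudovarieties}, Publ. Math. Debrecen \textbf{54} (1999), suppl.,
  531--552.

\bibitem{Asurvey} J.~Almeida, \emph{Pseudovarieties of semigroups},
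  arXiv:2503.22546, 2025.

\bibitem{ACZ} J.~Almeida, J.~C. Costa, and M.~Zeitoun,
  \emph{McCammond's normal forms for free aperiodic semigroups
  revisited}, arXiv:1406.0888, 2014.

\bibitem{AS} J.~Almeida and B.~Steinberg, \emph{On the decidability of
  iterated semidirect products and applications to complexity}, Proc.
  London Math. Soc. \textbf{80} (2000), 50--74.

\bibitem{AuS} K.~Auinger and B.~Steinberg, \emph{On the extension
  problem for partial permutations}, Proc. Amer. Math. Soc.
  \textbf{131} (2003), 2693--2703.

\bibitem{Brz} J.~Brzozowski, \emph{Open problems about regular
  languages}, Formal Language Theory: Perspectives and Open Problems
  (R.~V. Book, ed.), Academic Press, 1980, pp.~23--47.

\bibitem{dLV} A.~de~Luca and S.~Varricchio, \emph{On noncounting
  regular classes}, Theoret. Comput. Sci. \textbf{100} (1992), 67--104.

\bibitem{Lago} A.~P. do~Lago, \emph{On the Burnside semigroups
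  $x^n=x^{n+m}$}, Int. J. Algebra Comput. \textbf{6} (1996), 179--227.

\bibitem{LS} A.~P. do~Lago and I.~Simon, \emph{Free Burnside
  semigroups}, RAIRO Theor. Inform. Appl. \textbf{35} (2001), 579--595.

\bibitem{GR} J.~A. Green and D.~Rees, \emph{On semi-groups in which
  $x^r=x$}, Proc. Cambridge Philos. Soc. \textbf{48} (1952), 35--40.

\bibitem{Guba} V.~S. Guba, \emph{The word problem for the relatively
  free semigroup satisfying $T^m=T^{m+n}$ with $m\geq3$}, Int. J.
  Algebra Comput. \textbf{3} (1993), 335--347.

\bibitem{Henckell} K.~Henckell, \emph{Pointlike sets: the finest
  aperiodic cover of a finite semigroup}, J. Pure Appl. Algebra
  \textbf{55} (1988), 85--126.

\bibitem{Leech} J.~Leech, \emph{A problem on strings of beads}, Math.
  Gazette \textbf{41} (1957), 277--278.

\bibitem{Manna} Z.~Manna, \emph{Mathematical theory of computation},
  McGraw-Hill, 1974.

\bibitem{McC91} J.~McCammond, \emph{The solution to the word problem
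  for the relatively free semigroups satisfying $t^a=t^{a+b}$ with
  $a\geq6$}, Int. J. Algebra Comput. \textbf{1} (1991), 1--32.

\bibitem{McC01} J.~McCammond, \emph{Normal forms for free aperiodic
  semigroups}, Int. J. Algebra Comput. \textbf{11} (2001), 581--625.

\bibitem{PZ} T.~Place and M.~Zeitoun, \emph{Separating regular
  languages with first-order logic}, CSL-LICS'14, 2014.

\bibitem{PS} A.~N. Plyushchenko and A.~M. Shur, \emph{Almost
  overlap-free words and the word problem for the free Burnside
  semigroup satisfying $x^2=x^3$}, arXiv:1102.4315, 2011.

\bibitem{RS} J.~Rhodes and B.~Steinberg, \emph{Pointlike sets,
  hyperdecidability and the identity problem for finite semigroups},
  Int. J. Algebra Comput. \textbf{9} (1999), 475--481.

\bibitem{Rogers} H.~Rogers, Jr., \emph{Theory of recursive functions
  and effective computability}, McGraw-Hill, 1967.

\end{thebibliography}

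\end{document}
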